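\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pH}{{}^{p}\!H}
\newcommand{\e}{\varepsilon}
\newcommand{\tl}[1]{\widetilde{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\sc Example}

\title[Monodromies at infinity of arbitrary polynomials]{Weights and monodromies at infinity of arbitrary polynomials}
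\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Kouchnirenko's theorem to all polynomial functions $f\colon\CC^n\to\CC$, with no tameness or non-degeneracy assumption. A Newton number bounds the whole cohomology of the generic fiber, each class being counted with a factor which grows with its distance from the middle degree and from the pure weight. Equality holds for convenient non-degenerate polynomials and also for $x_1\cdots x_n$. It follows that the formulas for Jordan blocks in terms of motivic Milnor fibers and of Newton polyhedra hold for every pol\-y\-no\-mi\-al, up to explicit errors.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $f\colon\CC^n\to\CC$ $(n\ge 2)$ be a non-constant polynomial and $B_f$ its bifurcation set. We write $F=f^{-1}(R)$ $(R\gg0)$ for its generic fiber and
\begin{equation}
\Phi_q^{\infty}\colon H^q(F;\CC)\longrightarrow H^q(F;\CC)\qquad(q=0,1,\ldots,n-1)
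\end{equation}
for its monodromies at infinity. Let $\Gamma_\infty(f)$ be the convex hull of $\{0\}\cup\supp f$. The Newton number of a lattice polytope $\Gamma\subset\RR^n_+$ containing $0$ is
\begin{equation}
\nu(\Gamma)=\sum_{S\subset\{1,\ldots,n\}}(-1)^{n-|S|}\,|S|!\,\Vol_{|S|}(\Gamma\cap\RR^S).
\end{equation}
When $f$ is convenient and non-degenerate at infinity, $F$ has the homotopy type of a bouquet of $\nu(\Gamma_\infty(f))$ spheres of dimension $n-1$, by Kouchnirenko \cite{Ko} and Broughton \cite{Br}. In that case the eigenvalues of $\Phi^\infty_{n-1}$ were computed by Libgober-Sperber \cite{LS}, and its Jordan blocks by Matsui-Takeuchi \cite{MT} and Stapledon \cite{St}. The computation of the Jordan blocks rests on two properties: the cohomology is concentrated in one degree, and it is pure in a suitable sense. Both fail for general $f$. Takeuchi-Tib\u ar \cite{TT} recovered them for non-convenient, non-degenerate polynomials, away from an explicit finite set of atypical eigenvalues.

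Much less is known without non-degeneracy. The top Betti number of $F$ is bounded by semicontinuity, see Siersma-Tib\u ar \cite{ST2}. Vanishing ranges in terms of the dimensions of the singular loci are studied by Maxim-Messina \cite{MM}. For exponential sums, Katz \cite{Ka} and Wan-Zhang \cite{WZ} bound all the Betti numbers, but the bounds obtained for their sum exceed the value in the non-degenerate case.

\medskip
We show here that, for every $f$, one inequality controls the failure of both concentration and purity. Its statement requires two definitions. Let $e_1,\ldots,e_n$ be the standard basis of $\RR^n$.

\begin{definition}
Let $d\ge2$ be an integer. A \emph{$d$-envelope} of $f$ is a lattice polytope $\Gamma\subset\RR^n_+$ which contains $\Gamma_\infty(f)$ and $de_1,\ldots,de_n$. The \emph{defect} of $f$ in $\Gamma$ is
\begin{equation}
\delta=\nu(\Gamma)-\dim H^{n-1}(F;\CC).
\end{equation}
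\end{definition}

If $f$ has degree at least $d$ on each coordinate axis, one may take $\Gamma=\Gamma_\infty(f)$. If $\deg f\le d$, one may take the simplex with vertices $0,de_1,\ldots,de_n$, whose Newton number is $(d-1)^n$.

For a perverse sheaf $P$ on $\CC$ we denote by $s(P)=\sum_{b\in\CC}\dim\phi_bP$ the total dimension of its vanishing cycles. The perverse cohomology sheaves of $Rf_!\QQ_{\CC^n}[n]$ underlie mixed Hodge modules \cite{S2}. The $j$-th one vanishes for $j<0$ and has weights $\le n+j$.

\begin{definition}
For $j,k\ge0$ we set
\begin{equation}
h_{j,k}(f)=s\bigl(\Gr^W_{n+j-k}\,\pH^j(Rf_!\QQ_{\CC^n}[n])\bigr).
\end{equation}
\end{definition}

These numbers refine the reduced Betti numbers of $F$ (see Section \ref{sec:2}):
\begin{equation}\label{eq:betti}
\sum_{k\ge0}h_{j,k}(f)=\dim\tl H^{n-1-j}(F;\QQ).
\end{equation}
The index $j$ measures the failure of concentration, and $k$ that of purity. Our main result is the following.

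\begin{theorem}\label{thm:main}
For any non-constant polynomial $f$ and any $d$-envelope $\Gamma$ of $f$ we have
\begin{equation}\label{eq:main}
\sum_{j,k\ge0}(d-1)^j\,(1+kd)\,h_{j,k}(f)\ \le\ \nu(\Gamma).
\end{equation}
Moreover, for any field $\Lambda$ we have
\begin{equation}\label{eq:field}
\sum_{j\ge0}(d-1)^j\dim\tl H^{n-1-j}(F;\Lambda)\ \le\ \nu(\Gamma).
\end{equation}
\end{theorem}

The singularities of $f$, in $\CC^n$ and at infinity, may have any dimension. In particular, among all polynomials supported in $\Gamma$, the generic one has the generic fiber with the largest sum of Betti numbers. For a convenient non-degenerate polynomial with $\Gamma_\infty(f)=\Gamma$, \eqref{eq:main} is an equality with the single term $h_{0,0}$. It is also an equality for $x_1\cdots x_n$ with $d=n$, where the non-zero terms are all those with $j+k=n-2$ (Example \ref{ex:mono}).

We now turn to the monodromy. For an automorphism $\Phi$, let $J_{\lambda,r}(\Phi)$ be the number of its Jordan blocks for the eigenvalue $\lambda$ with sizes $\ge r$. As in \cite{MT} and \cite{TT}, let $[H_f^\infty]$ be the alternating sum of the limit mixed Hodge structures at infinity of the groups $H^q_c(F)$. It is the Hodge realization of the motivic Milnor fiber at infinity (\cite{MT}, \cite{Ra}), so it can be computed from any good compactification. Denote by $e^{p,q}([H_f^\infty])_\lambda$ the virtual Hodge numbers of its $\lambda$-part. For $\lambda\ne1$ and $r\ge1$ set
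\begin{equation}\label{eq:mot}
J^{\rm mot}_{\lambda,r}(f,\infty)=(-1)^{n-1}\sum_{p+q=n-2+r,\ n-1+r}e^{p,q}([H_f^\infty])_\lambda .
\end{equation}
This is the number of Jordan blocks which concentration and purity would predict.

\begin{theorem}\label{thm:mot}
Let $\delta$ be the defect of $f$ in a $d$-envelope. There exist integers $a_\lambda\ge0$ $(\lambda\neq1)$ with
\begin{equation}
\sum_{\lambda\ne1}a_\lambda\le\frac{\delta}{d-1}
\end{equation}
such that for all $\lambda\ne1$ and $r\ge1$
\begin{equation}
\sum_{q\ne n-1}\dim H^q(F;\CC)_\lambda\le a_\lambda,\qquad
\bigl|J_{\lambda,r}(\Phi^\infty_{n-1})-J^{\rm mot}_{\lambda,r}(f,\infty)\bigr|\le a_\lambda .
\end{equation}
\end{theorem}

So every polynomial has at most $\delta/(d-1)$ atypical eigenvalues besides $1$. For all the others, the concentration and the motivic formula of \cite{TT} hold exactly.

We can also compare directly with the Newton polyhedron. Let $\Phi_\Gamma$ be the monodromy at infinity in degree $n-1$ of a non-degenerate polynomial whose Newton polyhedron at infinity is $\Gamma$. Its Jordan normal form depends only on $\Gamma$ and is given in \cite{MT} and \cite{St}.

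\begin{theorem}\label{thm:newton}
Let $\delta$ be the defect of $f$ in a $d$-envelope $\Gamma$.
\begin{enumerate}
\item For all $\lambda\in\CC$ and $r\ge1$ we have $|J_{\lambda,r}(\Phi^\infty_{n-1})-J_{\lambda,r}(\Phi_\Gamma)|\le\delta$.
\item If $d\ge3$, then
\begin{equation}
0\le\delta\le\frac{(d-1)^2}{d(d-2)}\Bigl(\nu(\Gamma)-(-1)^{n-1}\bigl(\chi(F)-1\bigr)\Bigr).
\end{equation}
\end{enumerate}
In particular, if $d\ge3$ and $\chi(F)=1+(-1)^{n-1}\nu(\Gamma)$, then $\tl H^q(F;\ZZ)=0$ for $q\ne n-1$, and $\Phi^\infty_{n-1}$ has the same Jordan normal form as $\Phi_\Gamma$.
\end{theorem}

When $\delta>0$ these two theorems are estimates. They do not give the exact Jordan normal form, and unlike \cite{TT} we bound the set of atypical eigenvalues without describing it.

Theorem \ref{thm:main} will be proved by integrating out the variables one at a time. We attach a size to each perverse sheaf on $\CC^m\times\CC$, and show that the direct image along a coordinate lowers it by at least $d$ times the size of the nearby cycles at infinity. Those nearby cycles are the source of all shifts in degree and in weight. Several ingredients have precedents. Sheaves are measured by generic slices in Sawin's quantitative sheaf theory \cite{SFFK} and in \cite{WZ}. Weights modulo constant sheaves are those of the exponential Hodge structures of Kontsevich-Soibelman \cite{KS}. The factors $(d-1)^j$ appear in Massey's local L\^e-Yomdin formulas \cite{Ma}. The splitting of the monodromy at infinity in a deformation, which we use for Theorem \ref{thm:newton}, was studied by N\'emethi-Sabbah \cite{NS} and Siersma-Tib\u ar \cite{ST1}.

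\medskip
The same inequality governs the atypical fibers. In Section \ref{sec:5} we bound their Betti numbers, and prove the analogue of Theorem \ref{thm:mot} for the monodromies around them, with one error bound for all the bifurcation points together.

\section{Preliminaries}\label{sec:2}

Sheaves are algebraically constructible, with coefficients in a field $\Lambda$. Nearby and vanishing cycles are shifted so as to preserve perversity. We refer to \cite{BBD} and \cite{Sch} for the general theory. For a complex $K$ let $\chi_K$ be its stalkwise Euler characteristic. Recall that Euler characteristics with and without compact supports agree, and that $Rp_*K$ and $Rp_!K$ define the same constructible function $p_!\chi_K$ for any morphism $p$ (see \cite{La}).

Let $P$ be a perverse sheaf on $\CC$ and $c\in\CC$ a generic point. Then $H^j(\CC,\{c\};P)=0$ for $j\ne0$, and
\begin{equation}\label{eq:line}
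\dim H^0(\CC,\{c\};P)=s(P),\qquad \chi_P(b)-\chi_P(c)=\dim\phi_bP\quad(b\in\CC).
\end{equation}
We have $s(P)=0$ if and only if $P$ is constant. Applying \eqref{eq:line} to the perverse cohomology sheaves of $Rf_*\Lambda[n]$, and using duality, we get
\begin{equation}\label{eq:betti2}
s\bigl(\pH^j(Rf_!\Lambda[n])\bigr)=\dim H^{n-j}(\CC^n,F;\Lambda)=\dim\tl H^{n-1-j}(F;\Lambda).
\end{equation}
This proves \eqref{eq:betti}.

\begin{lemma}\label{lem:rank}
Let $P$ be a simple non-constant perverse sheaf on $\CC$. Then the generic rank of $P$, and the total dimension of any stalk of $P$, are at most $s(P)$.
\end{lemma}

\begin{proof}
This is clear if $P$ is supported at a point. Otherwise $P$ is the intermediate extension of a non-trivial irreducible local system, so its stalks have dimension at most its rank. Moreover $H^j(\CC;P)=0$ for $j\ne0$. Hence $s(P)-\operatorname{rank}P=\chi(\CC;P)\ge0$.
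\end{proof}

We extend $s$ to higher dimensions. Let $A=\CC^m\times\CC$, with coordinates $(x_1,\ldots,x_m,t)$. For $g\in\CC[x_1,\ldots,x_m]$ let $Y_g=\{t=g(x)\}\subset A$ be its graph. Fix integers $d_1,\ldots,d_m\ge1$, and let $V$ be the space of the polynomials $u_1(x_1)+\cdots+u_m(x_m)$ with $\deg u_i\le d_i$. For $m=0$ we let $V$ be the constants.

\begin{definition}
The \emph{size} of a constructible complex $K$ on $A$ is
\begin{equation}
s(K)=\chi(A;K)-\chi(Y_g;K)\qquad(g\in V\text{ generic}).
\end{equation}
\end{definition}

The size is additive in distinguished triangles. For $m=0$ and $K$ perverse it agrees with the earlier notation, by \eqref{eq:line}. We will often use the following observation. For $g_0\in V$, the automorphism $(x,t)\mapsto(x,t-g_0(x))$ of $A$ turns $Y_{g_0+l}$, with $l$ a generic affine function, into a generic affine hyperplane.

\begin{lemma}\label{lem:lef}
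Let $K$ be a perverse sheaf on $A$ and let $g\in V$ be generic.
\begin{enumerate}
\item $H^j(A,Y_g;K)=0$ for $j\ne0$. In particular $s(K)\ge0$.
\item The function $b\mapsto\chi(Y_{g+b};K)$ on $\CC$ is everywhere greater than or equal to its generic value.
\end{enumerate}
\end{lemma}

\begin{proof}
By the observation above, (1) is the weak Lefschetz theorem for a perverse sheaf on an affine space and a generic hyperplane \cite[Lemma 3.3 and its proof]{Be}. For (2) set $\ell=t-g(x)$. For generic $c$ we have
\begin{equation}
H^j(A,Y_{g+c};K)\simeq H^0\bigl(\CC,\{c\};\pH^j(R\ell_*K)\bigr).
\end{equation}
By (1) and \eqref{eq:line}, $\pH^j(R\ell_*K)$ is constant for $j\ne0$. Now apply the second formula of \eqref{eq:line} to $\pH^0(R\ell_*K)$.
\end{proof}

Let $\Gamma\subset\RR^n_+$ be a lattice polytope containing $0,e_1,\ldots,e_n$, and $\CC[\Gamma]$ the space of polynomials supported in $\Gamma$. Consider the smooth variety $Z=\{(x,h)\in\CC^n\times\CC[\Gamma]\mid h(x)=0\}$, the projection $p\colon Z\to\CC[\Gamma]$, and the sheaf $\HH=R^{n-1}p_!\Lambda_Z$. Its stalk at $h$ is $H^{n-1}_c(h^{-1}(0);\Lambda)$. On a dense Zariski open set $U$, it is a local system of rank $\nu(\Gamma)$, by \cite{Ko} and \cite{Br}.

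\begin{lemma}\label{lem:spec}
For any $h\in\CC[\Gamma]$ and any $h'\in U$ close to $h$, the specialization map $\HH_h\to\HH_{h'}$ is injective. In particular $\dim H_c^{n-1}(h^{-1}(0);\Lambda)\le\nu(\Gamma)$.
\end{lemma}

\begin{proof}
Since $p$ is affine, $Rp_!\Lambda_Z[\dim Z]$ lies in perverse degrees $\ge0$ by Artin's theorem. Its cohomology sheaves vanish in degrees below $-\dim\CC[\Gamma]$, and in that degree we find $\HH$. By the cosupport condition, $\HH$ has no non-zero local section supported outside $U$. Finally, the intersection of $U$ with a ball is connected. So a section on a ball which vanishes at one point of $U$ is zero.
\end{proof}

\section{Nearby cycles at infinity}\label{sec:3}

Let $m\ge1$. Write $x'=(x_2,\ldots,x_m)$ and $A'=\CC^{m-1}\times\CC$, and let $\pi\colon A\to A'$ be the projection which forgets $x_1$. Sizes on $A'$ are defined by the space $V'$ attached to $d_2,\ldots,d_m$. For a perverse sheaf $K$ on $A\subset\PP^1\times A'$, let $\psi K$ be its nearby cycles for the function $1/x_1$. This is a perverse sheaf on $\{\infty\}\times A'\simeq A'$.

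\begin{proposition}\label{prop:key}
For any perverse sheaf $K$ on $A$ we have
\begin{equation}
s(K)\ \ge\ s(R\pi_!K)+d_1\,s(\psi K).
\end{equation}
\end{proposition}

\begin{proof}
Fix a generic $g'\in V'$ and set $\ell=t-g'(x')$. Define a constructible function on $\CC^2$ by
\begin{equation}
\beta(\xi,\tau)=\chi\bigl(\{x_1=\xi,\ \ell=\tau\};K\bigr).
\end{equation}
Outside a finite set we can write $\beta=a-\sum_Cm_C\mathbf 1_C$, where $a,m_C\in\ZZ$ and $C$ runs through finitely many irreducible curves. We call $C$ vertical if $\xi$ is constant on it.

\smallskip
\emph{Step 1: $m_C\ge0$ if $C$ is not vertical.} For generic $\xi$, the complex $K|_{\{x_1=\xi\}}[-1]$ is perverse. So by Lemma \ref{lem:lef} (2), for a generic pair $(\xi,g')$ the function $\beta(\xi,\cdot)$ is everywhere at most its generic value $a$. This gives the claim.

\smallskip
\emph{Step 2: counting intersection points.} Let $u$ be a generic polynomial of degree $d_1$ and $c$ a generic constant. Integrating with respect to the Euler characteristic, we have
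\begin{equation}
s(K)=\int_{\CC^2}\beta-\int_{\{\tau=u(\xi)\}}\beta,\qquad
s(R\pi_!K)=\int_{\CC^2}\beta-\int_{\{\tau=c\}}\beta.
\end{equation}
Both curves of integration are isomorphic to $\CC$ and avoid the exceptional finite set. Hence
\begin{equation}
s(K)-s(R\pi_!K)=\sum_Cm_C\Bigl(\sharp\bigl(C\cap\{\tau=u(\xi)\}\bigr)-\sharp\bigl(C\cap\{\tau=c\}\bigr)\Bigr).
\end{equation}
Vertical lines contribute zero. Let $C$ be non-vertical. For a branch $\gamma$ of $C$ at infinity, let $p_\gamma\ge0$ and $q_\gamma\ge0$ be the orders of the poles of $\xi$ and $\tau$ along $\gamma$. Since $u$ is generic, $\tau-u(\xi)$ has a pole of order $\max(q_\gamma,d_1p_\gamma)$ there. The two intersections are generic fibers of the functions $\tau-u(\xi)$ and $\tau$ on $C$, because $c$ and the constant term of $u$ are generic. They therefore have $\sum_\gamma\max(q_\gamma,d_1p_\gamma)$ and $\sum_\gamma q_\gamma$ points. By Step 1 we obtain
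\begin{equation}\label{eq:rho}
s(K)-s(R\pi_!K)\ge d_1\rho,\qquad\text{where }\ \rho=\sum_Cm_C\sum_{\gamma\colon q_\gamma=0}p_\gamma .
\end{equation}

\smallskip
\emph{Step 3: $\rho=s(\psi K)$.} Let $\sigma$ denote the specialization of constructible functions to $x_1=\infty$ (or $\xi=\infty$), so that $\chi_{\psi K}=-\sigma\chi_K$. The value $(\sigma\beta)(b)$ is the integral of $\beta(\xi,\cdot)$ over a small closed disc around $b$, for $|\xi|\gg0$. Thus $a-(\sigma\beta)(b)$ is the sum of the numbers $m_Cp_\gamma$ over the branches along which $\tau$ tends to $b$, and
\begin{equation}
\rho=\sum_{b\in\CC}\bigl(a-(\sigma\beta)(b)\bigr).
\end{equation}
On the other hand, if $a'$ is the generic value of $\ell_!\sigma\chi_K$, the definition of the size gives
\begin{equation}
s(\psi K)=\sum_{b\in\CC}\bigl(a'-(\ell_!\sigma\chi_K)(b)\bigr).
\end{equation}
It remains to show that $\sigma\beta-\ell_!\sigma\chi_K$ is a constant function.

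After an automorphism of $A'$ we may assume that $\ell$ is a generic affine function. Let $A'\subset\PP^m$ be the projective closure and $H_\infty$ the hyperplane at infinity. The closures $H_b$ of the fibers $\ell^{-1}(b)$ meet $H_\infty$ in a fixed generic hyperplane $B$ of $H_\infty$. The variety
\begin{equation}
X=\{(z,b)\in\PP^m\times\CC\mid z\in H_b\}=A'\sqcup(B\times\CC)
\end{equation}
is proper over $\CC$. Extend $\chi_K$ by zero to a function $\alpha$ on $\PP^1\times\PP^m$, and let $\tl\alpha$ be its pull-back to $\PP^1\times X$. Specialization commutes with proper direct images. So $\sigma\beta-\ell_!\sigma\chi_K$ is the direct image of the restriction of $\sigma\tl\alpha$ to $B\times\CC$.

Choose a Whitney stratification of $\PP^1\times\PP^m$ adapted to $\alpha$, to $\{\infty\}\times\PP^m$ and to $\PP^1\times H_\infty$. Inside $H_\infty$, the generic hyperplane $B$ is transversal to the strata contained in $\{\infty\}\times H_\infty$. Hence the map $\PP^1\times X\to\PP^1\times\PP^m$ is transversal to the strata along $\{\infty\}\times B\times\CC$. Nearby cycles commute with transversal pull-backs (see \cite[Chapter 4]{Sch}). Therefore $(\sigma\tl\alpha)(z,b)=(\sigma\alpha)(z)$ for $z\in B$. This does not depend on $b$, which completes the proof.
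\end{proof}

For a perverse sheaf $K$, the complex $R\pi_!K$ has perverse cohomology only in degrees $0$ and $1$. Moreover $\pi^*\,\pH^1(R\pi_!K)[1]$ is a quotient of $K$, up to a Tate twist \cite[4.2.4--4.2.6]{BBD}. Consequently, a simple perverse sheaf $K$ is of one of the following two types.
\begin{enumerate}
\item[(a)] $K\simeq\pi^*L[1]$ for a perverse sheaf $L$ on $A'$. Then $R\pi_!K\simeq L(-1)[-1]$ and $\psi K\simeq L$.
\item[(b)] $R\pi_!K$ is perverse.
\end{enumerate}
The same dichotomy holds for simple mixed Hodge modules, whose size is by definition that of the underlying perverse sheaf.

\begin{proposition}\label{prop:simple}
Let $K$ be a simple perverse sheaf or a simple mixed Hodge module on $A$.
\begin{enumerate}
\item In case {\rm (a)} we have $(d_1-1)\,s\bigl(\pH^1(R\pi_!K)\bigr)\le s(K)$.
\item In case {\rm (b)} we have $s(R\pi_!K)\le s(K)$. If moreover $K$ is a Hodge module of weight $w$, then
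\begin{equation}\label{eq:wt}
\sum_{k\ge0}(1+kd_1)\,s\bigl(\Gr^W_{w-k}R\pi_!K\bigr)\le s(K).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
In case (a), Proposition \ref{prop:key} reads $s(K)\ge-s(L)+d_1s(L)$. The first assertion of (2) follows from Proposition \ref{prop:key} and $s(\psi K)\ge0$.

To prove \eqref{eq:wt}, let $\iota\colon A\to\PP^1\times A'$ and $i\colon\{\infty\}\times A'\to\PP^1\times A'$ be the inclusions, and $\bar\pi\colon\PP^1\times A'\to A'$ the projection. Let $\psi_1K\subset\psi K$ be the unipotent part and $N$ the logarithm of its monodromy. By Saito's theory \cite{S1}, \cite{S2}, there is an exact sequence of mixed Hodge modules
\begin{equation}
0\longrightarrow i_*\Ker N\longrightarrow\iota_!K\longrightarrow\iota_{!*}K\longrightarrow0,
\end{equation}
and the weight filtration of $\psi_1K$ is the monodromy filtration of $N$ centered at $w-1$. The direct image by $\bar\pi$ gives an exact sequence
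\begin{equation}
\Ker N\longrightarrow R\pi_!K\longrightarrow\pH^0(R\bar\pi_*\iota_{!*}K).
\end{equation}
Its last term is pure of weight $w$. So for $k\ge1$ the module $\Gr^W_{w-k}R\pi_!K$ is a quotient of $\Gr^W_{w-k}\Ker N$. By the primitive decomposition, $\Gr^W\psi_1K$ is the direct sum over $k\ge1$ of $k$ Tate twists of $\Gr^W_{w-k}\Ker N$. Since the size is additive and non-negative on perverse sheaves,
\begin{equation}
\sum_{k\ge1}k\,s\bigl(\Gr^W_{w-k}R\pi_!K\bigr)\le s(\psi_1K)\le s(\psi K).
\end{equation}
Together with Proposition \ref{prop:key} this gives \eqref{eq:wt}.
\end{proof}

\section{Main results}\label{sec:4}

In this section we take $d_1=\cdots=d_m=d\ge2$, and set
\begin{equation}
c(j,k)=(d-1)^j(1+kd)\qquad(j,k\ge0).
\end{equation}
Fix an integer $w$. Let $M$ be a bounded complex of mixed Hodge modules on $A$, in degrees $\ge0$ and of weights $\le w$. The latter means that $\pH^jM$ has weights $\le w+j$. Both conditions are preserved by $R\pi_!$. We define
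\begin{equation}
\|M\|=\sum_{j,k\ge0}c(j,k)\,s\bigl(\Gr^W_{w+j-k}\,\pH^jM\bigr).
\end{equation}

\begin{proposition}\label{prop:mono}
We have $\|R\pi_!M\|\le\|M\|$.
\end{proposition}

\begin{proof}
We say that a simple constituent of $\pH^jM$ has type $(j,k)$ if its weight is $w+j-k$. The complex $M$ is an iterated extension of the shifts $K[-j]$ of its constituents. By the long exact sequences, the constituents of $R\pi_!M$ are among those of the complexes $R\pi_!K[-j]$, counted with their types and multiplicities. It is therefore enough to show that
\begin{equation}
\|R\pi_!K[-j]\|\le c(j,k)\,s(K)
\end{equation}
for a constituent $K$ of type $(j,k)$.

In case (a), the direct image raises both the degree and the weight by one, so it has type $(j+1,k)$. We conclude by Proposition \ref{prop:simple} (1), since $c(j+1,k)=(d-1)c(j,k)$. In case (b), the constituents of the direct image have types $(j,k+k')$ with $k'\ge0$. We conclude by \eqref{eq:wt}, since $c(j,k+k')\le(1+k'd)\,c(j,k)$.
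\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $m=n$ and $K=\Lambda_{Y_f}[n]$. Its direct image with compact supports on the $t$-line is $Rf_!\Lambda[n]$. For generic $g\in V$, the hypersurface $\{f=g\}\subset\CC^n$ is smooth. By Lemma \ref{lem:lef} (1) and Poincar\'e duality,
\begin{equation}
s(K)=\dim H^n(\CC^n,\{f=g\};\Lambda)=\dim H_c^{n-1}(\{f=g\};\Lambda).
\end{equation}
Since $\Gamma$ is a $d$-envelope, $f-g$ belongs to $\CC[\Gamma]$. So Lemma \ref{lem:spec} gives $s(K)\le\nu(\Gamma)$.

For $\Lambda=\QQ$, the sheaf $K$ underlies a Hodge module of weight $w=n$, and $\|K\|=s(K)$. Applying Proposition \ref{prop:mono} to $x_1,\ldots,x_n$ in turn, we get $\|Rf_!\QQ[n]\|\le\nu(\Gamma)$. This is \eqref{eq:main}.

For an arbitrary field, replace $\|M\|$ by $\sum_j(d-1)^js(\pH^jM)$. The proof of Proposition \ref{prop:mono}, with the weights omitted, shows that $R\pi_!$ does not increase this quantity either. Now \eqref{eq:field} follows from \eqref{eq:betti2}.
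\end{proof}

Subtracting $\dim H^{n-1}(F;\QQ)=\sum_kh_{0,k}(f)$ from both sides of \eqref{eq:main}, we obtain the following form of the theorem.

\begin{corollary}\label{cor:defect}
We have
\begin{equation}
\sum_{k\ge1}kd\,h_{0,k}(f)+\sum_{j\ge1,\,k\ge0}(d-1)^j(1+kd)\,h_{j,k}(f)\le\delta.
\end{equation}
In particular $\sum_{(j,k)\ne(0,0)}h_{j,k}(f)\le\delta/(d-1)$, and $\tl H^{n-1-j}(F;\QQ)=0$ for every $j\ge1$ with $(d-1)^j>\delta$. \qed
\end{corollary}

For homogeneous polynomials the inequality can be expressed by the usual weights of the Milnor fiber. No condition is imposed on the projective hypersurface, which need not be reduced.

\begin{corollary}\label{cor:hom}
Let $f$ be homogeneous of degree $d\ge2$, and $F=\{f=1\}$. Then
\begin{multline}
\sum_{q,k\ge0}(d-1)^{n-1-q}(1+kd)\Bigl(\dim\Gr^W_{q+k}\tl H^q(F)_{\ne1}\\
+\dim\Gr^W_{q+k+1}\tl H^q(F)_{1}\Bigr)\le(d-1)^n,
\end{multline}
where the subscripts refer to the eigenvalues of the monodromy.
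\end{corollary}

\begin{proof}
Set $q=n-1-j$. By duality, $h_{j,k}(f)$ is the size of the part of weight $q+k+1$ of $P=\pH^{-j}(Rf_*\QQ[n])$. The exact functor $H^0(\CC,\{1\};\cdot)$ sends $P$ to $\tl H^q(F)$. The module $P$ is smooth on $\CC^*$ with finite monodromy. So each of its simple constituents is constant, or supported at $0$, or has no eigenvalue $1$ on $\CC^*$ and zero stalk at $0$. The functor kills those of the first kind. Those of the second kind contribute to $\tl H^q(F)_1$ with the same weight. Those of the third kind contribute their fibers at $1$ to $\tl H^q(F)_{\neq1}$, with weight lowered by one. Hence the expression in parentheses is $h_{j,k}(f)$.
\end{proof}

\begin{example}\label{ex:mono}
Let $f=x_1\cdots x_n$ and $d=n$. Then $F\simeq(\CC^*)^{n-1}$ and the monodromy is trivial. The group $H^q(F)$ has dimension $\binom{n-1}{q}$ and weight $2q$, so that $k=q-1$ for $q\ge1$. The left hand side of Corollary \ref{cor:hom} is
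\begin{equation}
\sum_{q=1}^{n-1}\binom{n-1}{q}(n-1)^{n-1-q}\bigl(nq-(n-1)\bigr).
\end{equation}
By the binomial formula, the same sum taken from $q=0$ vanishes. Its term for $q=0$ is $-(n-1)^n$. So the sum above equals $(n-1)^n$, and \eqref{eq:main} is an equality.
\end{example}

\begin{example}
The assumption $d\ge2$ is needed even to bound the plain sum of the Betti numbers. The polynomial $f=(y+z)(x-1)+x^2$ on $\CC^3$ is convenient, and $\nu(\Gamma_\infty(f))=4-7+4-1=0$. But its generic fiber $\{(x-1)(x+y+z+1)=R-1\}$ is isomorphic to $\CC^*\times\CC$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:mot}]
On $\CC\setminus B_f$, the module $\pH^j(Rf_!\QQ[n])$ is the variation of mixed Hodge structures with fibers $H_c^{n-1+j}(f^{-1}(t))$, with the weights shifted by one. We have $H^q_c(F)=0$ for $q<n-1$, and $H_c^{n-1}(F)$ has weights $\le n-1$. For $\lambda\ne1$ set
\begin{equation}
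a'_\lambda=\dim\bigl(W_{n-2}H_c^{n-1}(F;\CC)\bigr)_\lambda,\qquad
a''_\lambda=\sum_{q>n-1}\dim H^q_c(F;\CC)_\lambda,
\end{equation}
and $a_\lambda=a'_\lambda+a''_\lambda$. Then $a_\lambda$ is the multiplicity of $\lambda$ in the monodromy at infinity of the sum of the constituents of types $(j,k)\ne(0,0)$. Constant sheaves do not contribute to it. So Lemma \ref{lem:rank} and Corollary \ref{cor:defect} give
\begin{equation}
\sum_{\lambda\ne1}a_\lambda\le\sum_{(j,k)\ne(0,0)}h_{j,k}(f)\le\frac{\delta}{d-1}.
\end{equation}

All the monodromies considered are defined over $\QQ$ and their eigenvalues are roots of unity. So each of them is conjugate to its dual. By Poincar\'e duality, we may therefore replace $H^q(F)$ by $H_c^{2n-2-q}(F)$. This gives $\sum_{q\ne n-1}\dim H^q(F;\CC)_\lambda=a''_\lambda$.

The quotients $\Gr^W_{n-1}H_c^{n-1}(f^{-1}(t))$ form a polarizable variation of Hodge structures of weight $n-1$. The weight filtration of its limit $Q$ at infinity is the monodromy filtration centered at $n-1$. Hence the number of Jordan blocks of sizes $\ge r$ on $Q_\lambda$ is
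\begin{equation}
J=\dim\Gr_{n-2+r}Q_\lambda+\dim\Gr_{n-1+r}Q_\lambda.
\end{equation}
For a nilpotent operator $N$ on a space $E$, the number of blocks of sizes $\ge r$ is $\dim N^{r-1}E/N^rE$. On passing to a quotient of $E$ it does not increase, and it drops by at most the dimension of the kernel. Thus
\begin{equation}
0\le J_{\lambda,r}(\Phi^\infty_{n-1})-J\le a'_\lambda.
\end{equation}
In \eqref{eq:mot}, the contribution of $Q$ is $J$. That of $W_{n-2}H_c^{n-1}$ lies between $0$ and $a'_\lambda$, and that of the other degrees has absolute value at most $a''_\lambda$. The theorem follows.
\end{proof}

For Theorem \ref{thm:newton} we need the following relation between the two monodromies.

\begin{proposition}\label{prop:sub}
In suitable bases, the matrix of $\Phi^\infty_{n-1}$ is a principal submatrix of that of $\Phi_\Gamma$.
\end{proposition}

\begin{proof}
As above we may work with $H_c^{n-1}$, which we identify with the homology $H_{n-1}$ for smooth fibers. Take a generic $g\in\CC[\Gamma]$ and set $f_\e=f+\e g$. For small $\e\ne0$, this polynomial is non-degenerate with Newton polyhedron $\Gamma$. The pairs $(\e,t)$ such that $f_\e-t\notin U$ or $t\in B_{f_\e}$ lie, for small $\e\neq0$, on an algebraic curve. Choose $R$ larger than the moduli of the points of $B_f$, and of the finite limits of $t$ on this curve as $\e\to0$. Then fix a sufficiently small $\e\ne0$.

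Put $E=H_{n-1}(f_\e^{-1}(R);\CC)$. Let $T_{\rm in}$ be the monodromy of $f_\e$ along the circle $|t|=R$. Applying Lemma \ref{lem:spec} along this circle, we obtain an injection
\begin{equation}
H_{n-1}(F;\CC)\hookrightarrow E.
\end{equation}
It is given by deforming compact cycles, and it intertwines the monodromy at infinity of $f$ with $T_{\rm in}$. Denote its image by $E_f$.

Choose a system of paths from $R$ to the points of $B_{f_\e}$, those in the disc $|t|<R$ coming first and staying in the disc. By \cite{Br}, \cite{DN} and \cite{NN}, the space $E$ is the direct sum of the corresponding groups of vanishing cycles. The monodromy around each point is the identity modulo the corresponding summand. Thus $E=E_{\rm in}\oplus E_{\rm out}$, and the monodromy at infinity of $f_\e$ is
\begin{equation}
T=T_{\rm out}T_{\rm in}\qquad\text{with}\quad(T_{\rm out}-{\rm id})E\subset E_{\rm out}.
\end{equation}
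Here $E_{\rm in}$ consists of the classes which vanish in $\{|f_\e|<R+1\}$.

The set $\{|f|\le R\}$ is a deformation retract of $\CC^n$. So the cycles of a basis of $H_{n-1}(F;\CC)$ bound compact chains in it. For small $\e$ these chains lie in $\{|f_\e|<R+1\}$. Hence $E_f\subset E_{\rm in}$. Choose a projection $\Pi\colon E\to E_f$ which vanishes on $E_{\rm out}$. Then $\Pi\,T|_{E_f}=T_{\rm in}|_{E_f}$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:newton}]
Put $\nu=\nu(\Gamma)$. Let $\eta_1\mid\cdots\mid\eta_{\nu-\delta}$ and $\theta_1\mid\cdots\mid\theta_\nu$ be the invariant polynomials of $\Phi^\infty_{n-1}$ and $\Phi_\Gamma$. By Proposition \ref{prop:sub} and the interlacing theorem of de S\'a \cite{Sa} and Thompson \cite{Th}, we have
\begin{equation}
\theta_i\mid\eta_i\mid\theta_{i+2\delta}\qquad(1\le i\le\nu-\delta),
\end{equation}
where $\theta_i=0$ for $i>\nu$. Since $J_{\lambda,r}$ is the number of invariant polynomials divisible by $(z-\lambda)^r$, this gives (1).

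Put $b_q=\dim\tl H^q(F;\QQ)$. By Corollary \ref{cor:defect} we have $\delta\ge0$ and $\sum_{j\ge2}b_{n-1-j}\le\delta/(d-1)^2$. Therefore
\begin{equation}
\nu-(-1)^{n-1}\bigl(\chi(F)-1\bigr)=\delta+b_{n-2}-b_{n-3}+\cdots\ \ge\ \delta-\frac{\delta}{(d-1)^2},
\end{equation}
which gives (2).

Under the last assumption of the theorem we get $\delta=0$, so the Jordan normal forms agree by (1). For any field $\Lambda$ we then have $\dim H^{n-1}(F;\Lambda)\ge b_{n-1}=\nu$. So \eqref{eq:field} forces $\tl H^q(F;\Lambda)=0$ for $q\ne n-1$. The vanishing over $\ZZ$ follows from the universal coefficient theorem.
\end{proof}

\section{Monodromies around atypical fibers}\label{sec:5}

We keep a $d$-envelope $\Gamma$ of $f$, with defect $\delta$. For $b\in B_f$ and a small $\e>0$, let $\Phi^b_q$ be the monodromy of $H^q(f^{-1}(b+\e);\CC)$ along the circle $|t-b|=\e$. Let $[H_f^b]$ be the alternating sum of the limit mixed Hodge structures at $b$ of the groups $H_c^q(f^{-1}(t))$, as in \cite{TT}. We define $J^{\rm mot}_{\lambda,r}(f,b)$ by \eqref{eq:mot}, with $[H_f^b]$ in place of $[H_f^\infty]$. The following theorem makes no assumption on the singularities of $f^{-1}(b)$, in $\CC^n$ or at infinity.

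\begin{theorem}
There exist integers $a_{b,\lambda}\ge0$ $(b\in B_f,\ \lambda\ne1)$ with
\begin{equation}
\sum_{b\in B_f}\sum_{\lambda\ne1}a_{b,\lambda}\le\frac{\delta}{d-1}
\end{equation}
such that for all $b\in B_f$, $\lambda\ne1$ and $r\ge1$
\begin{gather}
\sum_{q\ne n-1}\dim H^q(f^{-1}(b+\e);\CC)_\lambda\le a_{b,\lambda},\\
\bigl|J_{\lambda,r}(\Phi^b_{n-1})-J^{\rm mot}_{\lambda,r}(f,b)\bigr|\le a_{b,\lambda}.
\end{gather}
In particular, the concentration and the motivic formula hold exactly for all but at most $\delta/(d-1)$ pairs $(b,\lambda)$ with $\lambda\ne1$.
\end{theorem}

\begin{proof}
Let $P$ be the direct sum of the constituents of $Rf_!\QQ[n]$ of types $(j,k)\ne(0,0)$. Let $a_{b,\lambda}$ be the multiplicity of $\lambda$ in the monodromy of $P$ around $b$. For $\lambda\ne1$, the $\lambda$-parts of the nearby and of the vanishing cycles coincide. Hence $\sum_{b,\lambda}a_{b,\lambda}\le s(P)$, and $s(P)\le\delta/(d-1)$ by Corollary \ref{cor:defect}. The two estimates are obtained as in the proof of Theorem \ref{thm:mot}, with the limits taken at $b$.
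\end{proof}

Finally, the Newton number also bounds the cohomology of the atypical fibers themselves.

\begin{theorem}
For any $b\in\CC$ and any field $\Lambda$ we have
\begin{equation}
\sum_q\dim H_c^q(f^{-1}(b);\Lambda)\le2\nu(\Gamma)+1.
\end{equation}
\end{theorem}

\begin{proof}
The left hand side is the total dimension of the stalk of $Rf_!\Lambda[n]$ at $b$. So it is at most the sum of the total dimensions of the stalks of the simple constituents. The constant constituents contribute at most the total generic rank. This is $\sum_q\dim H^q(F;\Lambda)$, which is at most $\nu(\Gamma)+1$ by \eqref{eq:field}. By Lemma \ref{lem:rank}, the others contribute at most $\sum_js\bigl(\pH^j(Rf_!\Lambda[n])\bigr)$. This is at most $\nu(\Gamma)$ by \eqref{eq:betti2} and \eqref{eq:field}.
\end{proof}

The bound is attained by $f=x_1x_2$ on $\CC^2$ and $b=0$, with the simplex of degree $2$ as envelope.

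\end{document}
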